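# A SHORT PROOF OF THE CRITERION FOR RANK $\mathrm{Cl}_2(k^1)=2$ WHEN $\mathrm{Cl}_2(k)\simeq(2,2^m)$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Benjamin, Lemmermeyer and Snyder determined the imaginary quadratic fields with 2-class group of type $(2,2^m)$ whose Hilbert 2-class field has a 2-class group of rank 2. We give a short proof of their theorem that uses neither class number formulas nor unit groups.

## 1. Introduction

Let $k$ be a number field. We write $\mathrm{Cl}_2(k)$ for its 2-class group in the wide sense, $h_2(k)$ for the order of this group, and $k^1$ for the corresponding class field. By a theorem of Blackburn [4], the 2-class field tower of $k$ terminates whenever $\mathrm{Cl}_2(k^1)$ can be generated by two elements, so one would like to recognize this property from fields of small degree.

For imaginary quadratic $k$, Benjamin, Lemmermeyer and Snyder decided in [1] when $\mathrm{Cl}_2(k^1)$ is cyclic. In [2] they proved the following result. Here $p_i$ is the prime that divides the prime discriminant $d_i$.

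**Theorem 1.** *Let $k$ be an imaginary quadratic field with $\mathrm{Cl}_2(k)\simeq(2,2^m)$. The group $\mathrm{Cl}_2(k^1)$ has rank $2$ if and only if both of the following conditions hold.*

i) *The discriminant of $k$ is a product $d_1d_2d_3$ of prime discriminants with $d_1,d_2>0$, $d_3<0$, $d_3\neq-4$, and*
$$(d_1/p_3)=(d_2/p_3)=+1,\qquad (d_1/p_2)=-1.$$

ii) *$h_2(K)=2$, where $K$ is any nonnormal quartic field that contains $\sqrt{d_1d_2}$ and lies in one of the two unramified cyclic quartic extensions of $k$.*

The proof in [2] first reduces to two families of discriminants by means of [1]. It then relates the rank to the 2-class number of a dihedral field of degree 8. That number is found from Kuroda's formula, the ambiguous class number formula, results of Gras, and a study of unit indices and capitulation.

We use none of these results. We work over $\mathbb Q$, where the relevant Galois group is generated by three involutions. It has one relation for each of $p_1,p_2,p_3,\infty$, and Hilbert reciprocity lets us discard one of the four. The other three determine whether the rank is 2 through a calculation in $\mathbb F_2[T]/(T^3)$. The arithmetic input is the Artin isomorphism, genus theory, and the local-global principle for the Brauer group of $\mathbb Q$.

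Several ingredients have a history. Presentations by inertia and Frobenius elements are due to Fröhlich [6] and Koch [8, 9], and Proposition 2 is of their type. Koch's presentation of the quotient of class 2 was applied to class groups of type $(2,2,2)$ in [3], and Vogel [11] carried the relations one step further. The twisting argument in Proposition 2 is that of Scholz and Reichardt, as presented in [10, §2.1]. Symbolic powers of a commutator go back to Furtwängler [7], and the chain of ideals in Proposition 1 is a form of a result of Blackburn [5]. The auxiliary field $M$ of Proposition 3 is taken from [2].

Section 2 reads off the rank from three relations, and Section 3 provides the relations. Section 4 treats the discriminant $-4$ and the class number of $K$. The theorem is proved in Section 5.

## 2. Group Theoretic Preliminaries

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and we put $n=2^m$.

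The group $\langle x,y,z\mid x^2=y^2=z^2=1\rangle$ has a free subgroup $F_0$ of index 2 with basis $a=yz$, $b=yx$. Both $a$ and $b$ are inverted by $y$. The module $F_0'/F_0''$ is free over $\mathbb Z[F_0/F_0']$ on the generator $c=[a,b]$. Indeed, it is the first homology of the square grid in the plane, which has the unit squares as a basis.

Factor out $F_0''$, and reduce this module modulo the ideal $(2,a^2-1,b^n-1)$. We obtain a group $P=\langle x,y,z\rangle$ with a subgroup $F=\langle a,b\rangle$ of index 2. We have $F/F'\simeq\mathbb Z^2$, and $\lambda\mapsto c^\lambda$ identifies $F'$ with the ring
$$\Lambda=\mathbb F_2[a,b]/(a^2-1,\,b^n-1)=\mathbb F_2[S,T]/(S^2,T^n),\qquad S=a+1,\quad T=b+1.$$

For $\lambda\in\Lambda$, let $\lambda_0$ be its constant term and $\lambda_1$ the coefficient of $T$. The ring $\Lambda$ is local with maximal ideal $J_1=(S,T)$. For $n\ge4$ and $\varepsilon\in\mathbb F_2$ we also put
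$$J_2=(S,T^2),\qquad J_3=(S+\varepsilon T^2,\,T^3).$$
The ideal $J_j$ has codimension $j$, and $J_1J_2\subseteq J_3\subseteq J_2$.

**Proposition 1.** *Let $N$ be a normal subgroup of $F$ that contains $a^2c^u$ and $b^nc^v$. Write $N\cap F'=c^I$, so that $(F/N)'$ has rank $r=\dim\Lambda/I$. Take $\varepsilon=u_1$.*

a) *If $r\ge2$, then $n\ge4$, $u,v\in J_1$ and $I\subseteq J_2$. If $r\ge3$, then $I\subseteq J_3$.*

b) *Suppose that $n\geq4$, that $u,v\in J_1$, and that $N$ is the normal closure of $a^2c^u$, $b^nc^v$ and $c^w$. If $w\in J_2$, then $r\ge2$. If $v\in J_2$ and $w\in J_3$, then $r\ge3$.*

*Proof.* We have $[a^2,b]=c^S$ and $[a,b^n]=c^{1+b+\dots+b^{n-1}}=c^{T^{n-1}}$. The commutators of $a^2c^u$ and $b^nc^v$ with $a$ and $b$ therefore have exponents
$$uS,\qquad S+uT,\qquad T^{n-1}+vS,\qquad vT, \tag{1}$$
and these lie in $I$.

a) If $u$ is a unit, the first two elements of (1) generate $J_1$. If $v$ is a unit, the last two do. If neither is a unit and $n=2$, the middle two do, by Nakayama's lemma. In all these cases $r\le1$.

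In the remaining case the maximal ideal of $\Lambda/(S+uT)$ is generated by $T$, so the ideals of this ring form a chain. Since $I$, $J_2$ and $J_3$ all contain $S+uT$, the inclusions follow by comparing codimensions.

b) Modulo the ideal generated by (1) and $w$, the elements $a^2c^u$ and $b^nc^v$ become central. They are independent in $F/F'$, so this ideal is all of $I$. The elements (1) lie in $J_2$, and they lie in $J_3$ if $v\in J_2$. □

Next we compute the relations that will occur. For $s\in\{x,y,z\}$, define $\delta_s\lambda\in\Lambda$ by
$$(sc^\lambda)^2=(c^\lambda)^sc^\lambda=c^{\delta_s\lambda}.$$

**Lemma 1.** *Let $n\ge4$.*

a) *If $f=a^\alpha b^{\beta n/2}c^\lambda$ with $\alpha,\beta\in\{0,1\}$, then modulo $c^{J_1}$*
$$[y,f]\equiv[z,f]\equiv a^{2\alpha}b^{n\beta},\qquad [x,f]\equiv a^{2\alpha}b^{n\beta}c^{\alpha},\qquad (xyz\,c^\lambda)^2\equiv c.$$

b) *We have $[x,b^{n/2}c^\lambda]=b^nc^{\delta_x\lambda}$, and $[s,ac^\lambda]=a^2c^{\delta_s\lambda}$ for $s=y,z$.*

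c) *For either value of $\varepsilon$ we have, modulo $J_3$,*
$$\delta_x\lambda\equiv(\lambda_1+\varepsilon\lambda_0)T^2,\qquad \delta_y\lambda\equiv\lambda_0(T+T^2+\varepsilon T^2),\qquad \delta_z\lambda\equiv\lambda_0(T+T^2).$$

*Proof.* Note that $[s,f]=(f^{-1})^sf$. Since $x=yb$ and $z=ya$, the element $x$ inverts $b$, the element $z$ inverts $a$, and $a^x=(ac)^{-1}$.

a) Modulo $c^{J_1}$, the element $c$ is central and $b^2$ commutes with $a$. Hence $y$ and $z$ invert $f$, while $(f^{-1})^x\equiv fc^\alpha$. Finally, $(xyz)^2=a^xa=c$.

b) If $s$ inverts $g$, then $[s,gc^\lambda]=(c^\lambda)^sg^2c^\lambda$. Both $a^2$ and $b^n$ centralize $F'$.

c) Let $\lambda\mapsto\bar\lambda$ be the automorphism of $\Lambda$ that inverts $a$ and $b$. From $c^y=[a^{-1},b^{-1}]=c^{a^{-1}b^{-1}}$ we get
$$\delta_x\lambda=\lambda+a^{-1}\bar\lambda,\qquad \delta_y\lambda=\lambda+a^{-1}b^{-1}\bar\lambda,\qquad \delta_z\lambda=\lambda+b^{-1}\bar\lambda.$$
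Now substitute $a^{-1}\equiv1+\varepsilon T^2$, $b^{-1}\equiv1+T+T^2$ and $\bar\lambda\equiv\lambda+\lambda_1T^2$. □

## 3. Number Theoretic Preliminaries

From now on $k$ is imaginary quadratic of discriminant $d$, with $C=\mathrm{Cl}_2(k)\simeq(2,n)$. Let $\Omega$ be the maximal unramified elementary abelian 2-extension of $k^1$, and put
$$\Gamma=\mathrm{Gal}(\Omega/\mathbb Q),\qquad G=\mathrm{Gal}(\Omega/k),\qquad V=G'=\mathrm{Gal}(\Omega/k^1).$$
The Artin map identifies $G/V$ with $C$, and the rank $r$ of $V$ equals the rank of $\mathrm{Cl}_2(k^1)$.

Genus theory gives the following facts, where $\mathfrak p_i$ is the prime of $k$ above $p_i$.

- We have $d=d_1d_2d_3$, and the subfield of $k^1$ fixed by $C^2$ is $\mathbb Q(\sqrt{d_1},\sqrt{d_2},\sqrt{d_3})$.
- The classes $[\mathfrak p_i]$ have order 2 and generate the 2-torsion of $C$. The only further relation between them is $\prod_{d_i\ne-4}[\mathfrak p_i]=1$.
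- For $j\ne i$, the class $[\mathfrak p_i]$ multiplies $\sqrt{d_j}$ by $(d_j/p_i)$. It is a square if and only if both of these symbols are $+1$.

Every $s\in\Gamma\setminus G$ acts on $C$ by inversion, so
$$s^g\equiv sg^2 \pmod V\qquad(g\in G). \tag{2}$$

We now choose generators. An inertia group above $p_i$ has order 2. Its generator changes the sign of $\sqrt{d_i}$ and fixes the other two square roots.

Since $C$ has a direct factor of order 2, some class $[\mathfrak p_i]$ is not a square. Fix such a class. It changes the signs of exactly two of the square roots, which we call $\sqrt{d_y}$ and $\sqrt{d_z}$; the third is $\sqrt{d_x}$. We relabel the $p_i$ and $\mathfrak p_i$ in the same way.

Let $x,y,z$ generate inertia groups above $p_x,p_y,p_z$. By (2) we may replace $z$ by a conjugate so that $a=yz$ represents the chosen class. The elements $a$ and $b=yx$ generate $C/C^2$, hence $C=\langle a\rangle\times\langle b\rangle$ and $G=\langle a,b\rangle$. Thus
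$$\Gamma=P/N,\qquad G=F/N,$$
and $N$ contains elements $a^2c^u$ and $b^nc^v$. We keep the notation $I$ and $\varepsilon=u_1$ of Proposition 1, and we use the same letters for elements of $P$ and for their images.

For $s\in\{x,y,z\}$, take a prime of $\Omega$ with inertia group $\langle s\rangle$, and let $f_s\in G$ be its Frobenius over $k$. The decomposition group is $\langle s\rangle\times\langle f_s\rangle$, and $f_s$ represents $[\mathfrak p_s]$. We may therefore lift $f_s$ to an element of $P$ of the form
$$f_s=a^\alpha b^{\beta n/2}c^\lambda,\qquad (\alpha,\beta)\in\{(1,0),(0,1),(1,1)\}.$$

By (2), some complex conjugation in $\Gamma$ lifts to an element of the form
$$t=\begin{cases} s\,c^\theta&\text{if $d_s$ is the only negative factor of $d$,}\\ xyz\,c^\theta&\text{if all three factors are negative.}\end{cases}$$
Then $N$ contains the four elements
$$[x,f_x],\qquad [y,f_y],\qquad [z,f_z],\qquad t^2. \tag{3}$$

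**Lemma 2.** *If $r\ge2$, then*
$$[\mathfrak p_x]\text{ is a square, and exactly one of }d_x,d_y,d_z\text{ is negative.} \tag{$*$}$$

*Proof.* By Proposition 1.a) we have $n\ge4$, and modulo $Nc^{J_1}$ we have $a^2\equiv b^n\equiv1$ and $c\not\equiv1$. By Lemma 1.a), the relation $[x,f_x]$ forces $\alpha=0$, and the relation $t^2$ excludes $t=xyz\,c^\theta$. □

Whenever $(*)$ holds, $[\mathfrak p_x]$ is a square of order 2. Hence $n\ge4$ and $f_x=b^{n/2}c^\lambda$, and Lemma 1 gives
$$[x,f_x]\in b^nc^{J_2}. \tag{4}$$

For the next proposition we recall the theorem of Brauer, Hasse and Noether (see [12, Chapter VII]). Let $\mathcal G$ be the absolute Galois group of $\mathbb Q$. A class in $H^2(\mathcal G,\pm1)$ has an invariant $\pm1$ at each place, which is $+1$ exactly when the class is locally trivial. The product of the invariants is $1$, and the class is trivial if they are all $+1$. The invariants of a cup product of two quadratic characters are the Hilbert symbols.

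**Proposition 2.** *The group $N$ is the normal closure in $F$ of any three of the elements (3), provided that the omitted element is not $[s,f_s]$ with $d_s=-4$.*

*Proof.* Let $N_0\subseteq N$ be this normal closure. It is normal in $P$, because $s$ inverts $[s,f_s]$ and $t$ centralizes $t^2$.

Modulo $F'$ we have $[s,f_s]\equiv f_s^2$. By genus theory, the retained $f_s$ represent at least two distinct classes. Hence $N_0F'=\langle a^2,b^n\rangle F'=NF'$, and $P/N_0$ is a finite 2-group.

Suppose that $N_0\ne N$. Then $P/N_0$ has a quotient $\widetilde\Gamma$ that is a central extension of $\Gamma$ by $\{\pm1\}$, with $-1$ in the image of $F'$. The obstruction to lifting $\mathcal G\to\Gamma$ to $\widetilde\Gamma$ is a class $\xi\in H^2(\mathcal G,\pm1)$. We compute its invariants.

At $\infty$ the invariant is $t^2$, evaluated in $\widetilde\Gamma$. At a prime $p\nmid d$, lifting the Frobenius gives an unramified local lift $\rho_p$, so the invariant is $+1$.

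At $p=p_s$, the local map to $\Gamma$ is $\sigma\mapsto s^{\chi(\sigma)}f_s^{\nu(\sigma)}$. Here $\chi$ is the character of $\mathbb Q_p(\sqrt d)$ with values in $\mathbb Z/2$, and $\nu$ is the unramified character with values in $\widehat{\mathbb Z}$. The same formula defines a map $\rho_p$ to $\widetilde\Gamma$. Since $s^2=1$ in $\widetilde\Gamma$, it satisfies
$$\rho_p(\sigma)\rho_p(\tau)=[s,f_s]^{\nu(\sigma)\chi(\tau)}\rho_p(\sigma\tau).$$
The norms from the unramified quadratic extension of $\mathbb Q_p$ are the elements of even valuation, so the invariant is $[s,f_s]^{v_p(d)}$. As $v_p(d)$ is odd unless $d_s=-4$, the product formula reads
$$t^2\prod_{d_s\ne-4}[s,f_s]=1\quad\text{in }\widetilde\Gamma.$$

It follows that the omitted relation also holds in $\widetilde\Gamma$. Hence every $\rho_p$ is a homomorphism, $\xi$ is trivial, and there is a global lift $\rho:\mathcal G\to\widetilde\Gamma$.

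At each prime $p$, the lifts $\rho$ and $\rho_p$ differ by a local character of order at most 2, which is unramified for almost all $p$. If it is ramified, then on inertia it agrees with the character of a prime discriminant divisible by $p$. Multiplying $\rho$ by these global characters, we may assume that $\rho$ agrees with $\rho_p$ on inertia for every $p$.

The field $\widetilde\Omega$ cut out by $\rho$ is then unramified over the totally complex field $k$. The map $\rho$ is onto, since $-1$ lies in the Frattini subgroup of $\widetilde\Gamma$. Thus $\widetilde\Omega$ is strictly larger than $\Omega$. But $\mathrm{Gal}(\widetilde\Omega/k^1)$ is the image of $F'$, which is elementary abelian. This contradicts the definition of $\Omega$. □

## 4. Arithmetic of Two Dihedral Extensions

We need two more arithmetic facts. The first concerns the case $d_x=-4$. Under $(*)$ we then have $[\mathfrak p_y]=[\mathfrak p_z]$, and this must be the class represented by $a$. So $f_y=ac^\lambda$ and $f_z=ac^\mu$ for some $\lambda,\mu\in\Lambda$.

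**Lemma 3.** *If $(*)$ holds and $d_x=-4$, then $\lambda_0=\mu_0=0$.*

*Proof.* Put $p=p_y$. Since $[\mathfrak p_x]$ is a square, we have $p\equiv1\bmod8$. By genus theory, $\mathbb Q(\sqrt{-p})$ then has an unramified cyclic quartic extension $E$, which is dihedral over $\mathbb Q$. It is an unramified quadratic extension of $\mathbb Q(i,\sqrt p)\subseteq k^1$, so $E\subseteq\Omega$.

The element $z$ acts trivially on $E$. Hence $c$ restricts to $[y,x]$, the central involution of $\mathrm{Gal}(E/\mathbb Q)$, and $f_y$ restricts to $y[y,x]^{\lambda_0}$. The prime $(\sqrt{-p})$ is principal, so it splits completely in $E$. The decomposition group in $E/\mathbb Q$ is therefore $\langle y\rangle$, which gives $\lambda_0=0$. The same argument with $p_z$ gives $\mu_0=0$. □

The second fact expresses $h_2(K)$ in terms of complex conjugation.

**Proposition 3.** *Suppose that $r\ge2$ and $d_x<0$, so that $t=xc^\theta$. Let $L$ be an unramified cyclic quartic extension of $k$, and let $K\subset L$ be a nonnormal quartic field containing $\sqrt{d_yd_z}$. Then $h_2(K)=2$ if and only if $\theta_1\ne\varepsilon\theta_0$.*

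*Proof.* The field $L$ is the fixed field of $\langle a',b^4,V\rangle$, where $a'=a$ or $ab^2$, and $\mathrm{Gal}(L/\mathbb Q)=\langle x,b\rangle$ is dihedral of order 8. After replacing $K$ by a conjugate, we may assume that $K$ is the subfield of $L$ fixed by $x$. Then $M=K(\sqrt{d_y})$ is the fixed field of
$$H=\langle x,b^4,V\rangle.$$

The quadratic extension $M/K$ is unramified, because $\mathbb Q(\sqrt{d_y},\sqrt{d_z})/\mathbb Q(\sqrt{d_yd_z})$ is. If $4\mid h_2(K)$, then $K^1/M$ is a nontrivial unramified extension. If $h_2(K)=2$, then $M=K^1$ has odd class number, since a 2-group with cyclic abelianization is cyclic. Thus $h_2(K)=2$ if and only if $M$ has no unramified quadratic extension.

Any such extension lies in $\Omega$, because $M\subseteq k^1$. So we must decide whether some subgroup of index 2 in $H$ contains all inertia groups of $\Omega/M$, including those at infinity.

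No conjugate of $y$ or $z$ lies in $H$. By (2), the inertia groups are therefore generated by the elements $x^g$ and $t^g$ with $g\in\langle a,b^2,V\rangle$. In $\Gamma$ we have $[x,a]=aca=a^2c^a=c^{u+a}$, so
$$x^{b^2}=xb^4,\qquad x^a\equiv xc^{1+\varepsilon T}\pmod{c^{J_2}}. \tag{5}$$

Suppose that $\theta_1\ne\varepsilon\theta_0$. The relation $t^2$ gives $\delta_x\theta\in I$, and $\delta_x\theta\notin J_3$ by Lemma 1.c). So $I=J_2$ by Proposition 1.a). The elements $1+\varepsilon T$ and $\theta$ span $\Lambda/J_2$. By (5), the inertia elements $x$, $x^{b^2}$, $x^a$ and $t$ generate $H$. Hence $h_2(K)=2$.

Suppose that $\theta_1=\varepsilon\theta_0$, and work modulo the normal subgroup $c^{J_2}$ of $\Gamma$. Now $V$ has order 4 and is centralized by $x$, $a$ and $b^2$. Moreover $[a,b^4]=c^{T^3}=1$, and $b^n=1$ by (4). Thus $\langle x,b\rangle$ meets $V$ trivially, and $H=\langle x,b^4\rangle\times V$. The subgroup
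$$\langle x,b^4\rangle\times\langle c^{1+\varepsilon T}\rangle$$
has index 2 in $H$ and contains $x$ and $t$. By (5) it is normalized by $\langle a,b^2,V\rangle$, so it contains all the inertia groups. Hence $4\mid h_2(K)$. □

## 5. Classification

*Proof of Theorem 1.* We first show that condition i) is equivalent to
$$(*)\quad\text{together with}\quad -4\ne d_x<0,$$
and that $d_3=d_x$ in this situation.

Assume i). Then $[\mathfrak p_3]$ is a square, so $a$ represents $[\mathfrak p_1]$ or $[\mathfrak p_2]$. Quadratic reciprocity gives $(d_3/p_1)=(d_3/p_2)=+1$. Hence $a$ fixes $\sqrt{d_3}$, so $d_3=d_x$ and $(*)$ holds.

Conversely, assume $(*)$ and $-4\ne d_x<0$. Then $(d_y/p_x)=(d_z/p_x)=+1$. The element $a$ represents $[\mathfrak p_y]$ or $[\mathfrak p_z]$, and it moves both $\sqrt{d_y}$ and $\sqrt{d_z}$. So the equal symbols $(d_y/p_z)$ and $(d_z/p_y)$ are $-1$, and i) holds.

By Lemma 2, both sides of the theorem now imply $(*)$. We assume $(*)$ and distinguish three cases:

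A) $d_x>0$; $\qquad$ B₁) $-4\ne d_x<0$; $\qquad$ B₂) $d_x=-4$.

We must show that $r\ne2$ in cases A) and B₂), and that in case B₁) we have $r=2$ exactly when $h_2(K)=2$.

In cases A) and B₁) we omit $[x,f_x]$ from (3). Since $[\mathfrak p_y]\ne[\mathfrak p_z]$, Lemma 1.a) shows that $[y,f_y]$ and $[z,f_z]$ are congruent modulo $c^{J_1}$ to two distinct elements among $a^2$, $b^n$, $a^2b^n$. By Proposition 2, $N$ is therefore the normal closure of
$$a^2c^u,\qquad b^nc^v,\qquad t^2=c^w,$$
where $u,v\in J_1$ and $w=\delta_s\theta$, with $d_s$ the negative factor of $d$.

If $w\in J_2$, then $r\ge2$ and $I\subseteq J_2$ by Proposition 1. Comparing $b^nc^v$ with (4) then gives $v\in J_2$. So Proposition 1 yields
$$r\ge2\iff w\in J_2,\qquad\qquad r\ge3\iff w\in J_3. \tag{6}$$

*Case* A). Here $s=y$ or $s=z$. By Lemma 1.c), both conditions in (6) are equivalent to $\theta_0=0$. Hence $r\ne2$.

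*Case* B₁). Here $s=x$, so $w\equiv(\theta_1+\varepsilon\theta_0)T^2 \bmod J_3$. By (6) we always have $r\ge2$, and $r=2$ if and only if $\theta_1\ne\varepsilon\theta_0$. By Proposition 3 this is equivalent to $h_2(K)=2$, for every choice of $K$.

*Case* B₂). Here we omit $t^2$. By Proposition 2 and Lemma 1.b), $N$ is the normal closure of
$$[y,f_y]=a^2c^{\delta_y\lambda},\qquad [x,f_x]=b^nc^v,\qquad [y,f_y]^{-1}[z,f_z]=c^{\delta_y\lambda+\delta_z\mu},$$
where $v\in J_2$ by (4). Lemmas 3 and 1.c) show that $\delta_y\lambda$ and $\delta_z\mu$ lie in $J_3$, for either value of $\varepsilon$. Proposition 1.b) gives $r\ge3$. □
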